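\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newcommand{\Ms}{\mathcal M^\star}
\newcommand{\Ws}{\mathcal W^\star}
\newcommand{\DM}{\Delta_{\mathcal M}}
\newcommand{\DW}{\Delta_{\mathcal W}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W}[1]}
\DeclareMathOperator{\bp}{bp}

\begin{document}

\title{Stable Matchings with Covering Constraints:\\ A Short Proof of the Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching that has to cover prescribed men and women cannot always be stable, so one asks for such a matching with at most $b$ blocking pairs. Mnich and Schlotter (Algorithmica 82(5), 2020) classified this problem with respect to five quantities: $b$, the number of prescribed persons on each side, and the maximum length of a preference list on each side.

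We give a short, self-contained proof of their entire classification. Its four hardness results all follow from one lemma about paths in an acyclic digraph. Its most involved part, the fixed-parameter algorithms for lists of length two on one side, follows from splitting the blocking pairs into two types. The first type is counted by a linear function of the matching, and the second is controlled by an exchange argument. As a by-product, the algorithm for parameter $b$ runs in time $25^b\cdot|I|^{O(1)}$.
\end{abstract}

\section{Introduction}

In the \textsc{Stable Marriage} problem, men and women rank the members of the other side whom they find acceptable. The goal is a matching without a blocking pair, that is, without a man and a woman who would both gain by marrying each other. Such a matching always exists~\cite{GS62}, but all stable matchings leave the same persons single~\cite{GS85}. If certain participants must be served, as with hospitals that have lower quotas, some instability may therefore be unavoidable. Hamada, Iwama and Miyazaki~\cite{HIM16} studied how to minimize it, and asked whether this task is fixed-parameter tractable in the number of blocking pairs.

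Mnich and Schlotter~\cite{MS20} gave a negative answer, as part of a full analysis of \textsc{Stable Marriage with Covering Constraints} (SMC). Here a set $\Ws$ of women and a set $\Ms$ of men are distinguished, and the question is whether some matching covers all of them and has at most $b$ blocking pairs. The purpose of this paper is to obtain their classification by much shorter arguments.

\subsection{Our Results}

Let $\DM$ and $\DW$ be the maximum list lengths of men and of women. A \emph{parameterized restriction} of SMC declares each of the five quantities $b$, $|\Ws|$, $|\Ms|$, $\DM$, $\DW$ to be a given constant, a parameter, or unbounded. As in~\cite{MS20}, the constants for $\DM$ and $\DW$ are at least~$2$. We prove the following theorem.

\begin{theorem}[Mnich and Schlotter~\cite{MS20}]
\label{thm:main}
All results in Table~\ref{tab:results} hold. Up to exchanging men and women, they classify every parameterized restriction of SMC as being in $\PP$, or $\NP$-hard and fixed-parameter tractable, or $\NP$-hard and $\Wone$-hard. (A restriction without parameters is classified as in $\PP$ or $\NP$-hard.)

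In particular, SMC with parameter $b+|\Ws|$ is $\Wone$-hard on instances that have $\Ms=\emptyset$, $\DM=\DW=3$, master lists on both sides, and only one acceptable man for each distinguished woman.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
constants & parameters & complexity\\
\midrule
$|\Ms|=|\Ws|=0$ & & in $\PP$ (\cite{GS62})\\
$|\Ms|=0$, $|\Ws|$, $\DM$ & & in $\PP$ (Theorem~\ref{thm:const})\\
$|\Ms|$, $|\Ws|$, $\DM$, $\DW$ & & in $\PP$ (Theorem~\ref{thm:const})\\
$|\Ws|=0$, $\DW\le2$ & & in $\PP$ (Theorem~\ref{thm:poly})\\
$\DW\le2$, $\DM\le2$ & & in $\PP$ (Observation~\ref{obs:22})\\
$b$ & & in $\PP$ (Observation~\ref{obs:b})\\
$|\Ms|=0$, $\DW=2$, $\DM\ge3$ & & $\NP$-hard (Theorem~\ref{thm:np1})\\
$|\Ws|=1$, $\DW=2$ & & $\NP$-hard (Theorem~\ref{thm:np2})\\
$|\Ms|=0$, $\DW\ge3$, $\DM\ge3$, $\Delta^\star=1$ & $b+|\Ws|$ & $\Wone$-hard (Theorem~\ref{thm:w1})\\
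$|\Ms|=0$, $|\Ws|\ge1$, $\DW\ge3$, $\Delta^\star=1$ & $b+\DM$ & $\Wone$-hard (Theorem~\ref{thm:onewoman})\\
$\DW\le2$ & $|\Ws|+\DM$ & $\FPT$ (Theorem~\ref{thm:fptdelta})\\
$\DW\le2$ & $b$ & $\FPT$ (Theorem~\ref{thm:fptb})\\
$\DW\le2$ & $|\Ws|+|\Ms|$ & $\FPT$ (Theorem~\ref{thm:fptk})\\
\bottomrule
\end{tabular}
\caption{The classification of~\cite{MS20} and where it is proved below. The longest list of a distinguished person has length $\Delta^\star$.}
\label{tab:results}
\end{table}

The main simplification concerns the case $\DW\le2$. The original proof reconstructs the difference between a stable and an optimal matching by a nine-step algorithm, which requires a detailed study of how its paths and cycles depend on each other. We use instead that the blocking pairs formed by women with their first choices are counted by a linear function. The polynomial case then becomes a single minimum-weight matching computation. Two of the three fixed-parameter algorithms just fix some edges before this computation, and the third needs only one kind of alternating path. For parameter $b$, the number of branches drops from $b^{O(b)}$ to $O(25^b)$.

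In the reductions, we read the preferences off a linear order on the nodes of a digraph. Master lists are then automatic, and one lemma locates the blocking pairs. Passing to a single distinguished woman needs no gadget, and the two $\NP$-hardness results for $\DW=2$ share one construction.

\subsection{Related Work}

We know of no proof of Theorem~\ref{thm:main} other than that of Mnich and Schlotter~\cite{MS20}. We assume none of their results, but we keep several of their ideas. The reductions for Theorems~\ref{thm:w1} and~\ref{thm:np1} are streamlined versions of theirs; in the first, two rows do the work of their grid with $b+1$ rows. Theorem~\ref{thm:const} follows their argument. The one-step case of Lemma~\ref{lem:shift} occurs in their proofs. The bundles in Theorem~\ref{thm:fptk} adapt their elimination paths, and guessing a partition and choosing paths by a weighted matching are also their ideas.

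Observation~\ref{obs:b} is the method of Hamada et al.~\cite{HIM16}. Bir\'o, Manlove and Mittal~\cite{BMM10} showed earlier that lists of length two on one side make it easy to minimize the number of blocking pairs among maximum matchings. Exchanges along chains of envy are a standard tool in house allocation~\cite{ACMM04}, and our networks are in the spirit of the link between stable matchings and comparator circuits~\cite{MaSu92}.

Later hardness results for parameter $b$ concern roommates~\cite{CHSY18}, matchings larger than a stable one~\cite{GJRSZ20,SC22}, and approximation~\cite{CRS25}; see~\cite{GKM26} for a recent overview. As in our Theorem~\ref{thm:w1}, the reduction of Gupta et al.~\cite{GJRSZ20}, which has lists of length four, lets one person test both endpoints of an edge.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hard} introduces the networks and proves the main hardness result. Section~\ref{sec:few} treats few blocking pairs or few distinguished persons, and Section~\ref{sec:two} treats lists of length two. Section~\ref{sec:discussion} checks that no restriction is left out.

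\section{Preliminaries}
\label{sec:prelim}

An instance $I$ of SMC consists of a bipartite graph on men and women, a strict preference list of each person over his or her neighbors, the sets $\Ws$ and $\Ms$, and an integer $b$. A \emph{master list} over one side is a linear order that induces all lists of the other side. In a matching $M$, a person $x$ is either \emph{married} to a partner $M(x)$ or \emph{single}. We say that $x$ \emph{covets} a neighbor $y$ if $x$ is single or prefers $y$ to $M(x)$. An edge \emph{blocks} $M$ if its ends covet each other. We write $\bp(M)$ for the number of blocking edges, and $M$ is \emph{stable} if $\bp(M)=0$. A matching is \emph{feasible} if it covers $\Ws\cup\Ms$, and \emph{optimal} if it minimizes $\bp$ among feasible matchings.

We use three classical facts. A stable matching exists and can be found in polynomial time~\cite{GS62}. All stable matchings cover the same persons~\cite{GS85}. In a bipartite graph with integer edge weights, one can find in polynomial time a matching of minimum weight among those covering a given vertex set, or detect that there is none~\cite{Sch03}. In particular, our algorithms may assume that a feasible matching exists.

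\paragraph{Parameterized complexity.}
We follow the terminology of~\cite{CFK15}. To \emph{guess} means to try all possibilities, abandon a branch when one of its steps cannot be carried out, and keep the best feasible matching found. Our reductions run in polynomial time and start from two problems. \textsc{Vertex Cover} is $\NP$-hard~\cite{Karp72}. \textsc{Multicolored Clique} asks whether a graph whose vertices are partitioned into independent sets $V_1,\dots,V_k$ has a clique of size $k$; it is $\NP$-hard, and $\Wone$-hard with parameter $k$~\cite{FHRV09}.

We read the constants of a restriction as upper bounds. Reading them as exact values changes nothing. Indeed, a hard instance can be padded with isolated edges having one distinguished end and with stars having no distinguished person, and this does not alter its optimum.

\section{Parameterized Intractability of SMC}
\label{sec:hard}

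This section proves the second part of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:w1}
SMC is $\NP$-hard, and $\Wone$-hard with parameter $b+|\Ws|$, even if $\Ms=\emptyset$, $\DM=\DW=3$, $\Delta^\star=1$, and there are master lists on both sides.
\end{theorem}

We first set up the language of all our reductions. A \emph{network} is a digraph with a linear order on its nodes in which every arc leads to a later node. Some nodes without incoming arcs are declared \emph{sources}, and some other nodes without outgoing arcs are declared \emph{sinks}. A network defines an instance as follows.
\begin{itemize}
\item Each node $v$ has a woman $w(v)$ unless it is a sink, and a man $m(v)$ unless it is a source. If it has both, they are joined by an edge, the \emph{couple} of $v$.
\item Each arc $uv$ gives an edge $w(u)m(v)$, which we identify with the arc.
\item Everybody prefers persons of earlier nodes. So the couple of $v$ is the best edge for $w(v)$ and the worst for $m(v)$.
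\item Each sink $t$ has a distinguished woman, its \emph{guard}, who accepts only $m(t)$ and is last on his list.
\end{itemize}
The node order, with the guards at the end, gives master lists on both sides. In a feasible matching the man of a sink is married to the guard, so he covets all his other neighbors.

Let $M$ be feasible. A node other than a sink is \emph{open} if it is a source or its couple is not in $M$. A directed path $v_0\dots v_p$ with $p\ge1$ is \emph{forcing} if
\begin{enumerate}
\item[(i)] $v_0$ is open,
\item[(ii)] for no $j<p$ does $M$ contain an arc from $v_j$ to a node earlier than $v_{j+1}$, and
\item[(iii)] $m(v_p)$ covets $w(v_{p-1})$.
\end{enumerate}
Condition (ii) is automatic wherever the path moves to the earliest out-neighbor, and (iii) is automatic if $v_p$ is a sink.

\begin{lemma}
\label{lem:path}
Every forcing path contains an arc that blocks $M$. This remains true if further persons are appended to the ends of the preference lists.
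\end{lemma}
\begin{proof}
Take the least $j\ge1$ such that $m(v_j)$ covets $w(v_{j-1})$. Then $v_{j-1}$ is open: either $j=1$, or $m(v_{j-1})$ has a partner at least as good as $w(v_{j-2})$. Together with (ii), this shows that $w(v_{j-1})$ has no partner better than $m(v_j)$. She is not married to $m(v_j)$ either, so the arc $v_{j-1}v_j$ blocks.
\end{proof}

A \emph{row} over an ordered set $X$ is a directed path with one new node for each element of $X$, in order, followed by a new sink.

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Take an instance of \textsc{Multicolored Clique} with $k\ge2$, and order its vertices and its edges arbitrarily. For $i<j$ let $E_{ij}$ be the set of edges between $V_i$ and $V_j$; we may assume that it is nonempty. Build the following network (Figure~\ref{fig:network}).
\begin{itemize}
\item Each of the sets $V_i$ and $E_{ij}$ has a \emph{selecting row}, with nodes $a_x$ or $a_e$. Its first node is a source.
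\item Each $V_i$ also has an \emph{upper row} with nodes $d_x$ and a \emph{lower row} with nodes $d'_x$. There is an arc $d_xd'_x$ for every $x\in V_i$ except the last.
\item Each edge $e=\{x,y\}$ has nodes $q_e,c_{x,e},c_{y,e}$ and arcs $a_eq_e$, $q_ec_{x,e}$, $q_ec_{y,e}$.
\item Each vertex $x$ has a \emph{track}: a directed path from $a_x$ to $d_x$ through the nodes $c_{x,e}$, in the order of the edges.
\end{itemize}
The node order lists first the selecting rows, then the triples $q_e,c_{x,e},c_{y,e}$ in the order of the edges, then the upper rows, and finally the lower rows. Thus \emph{a row arc leads to the earliest out-neighbor of its tail, and a track arc comes from the earliest in-neighbor of its head}.

All in-degrees and out-degrees are at most~$2$, so $\DM=\DW=3$. The distinguished persons are the $3k+\binom k2$ guards. We set $b=2k+\binom k2$, and show that there is a clique of size $k$ if and only if some feasible matching has at most $b$ blocking pairs.

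\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,yscale=0.85,
 n/.style={circle,draw,inner sep=0pt,minimum size=2mm},
 s/.style={rectangle,fill,inner sep=0pt,minimum size=2mm}]
\foreach \i in {0,1,2}{
 \node[n] (a\i) at (1.5*\i,0){};
 \node[n] (c\i) at (1.5*\i,-1){};
 \node[n] (d\i) at (1.5*\i,-2){};
 \node[n] (l\i) at (1.5*\i,-3){};
 \draw[->] (a\i)--(c\i); \draw[->] (c\i)--(d\i);}
\node[s,label=right:{selecting row of $V_i$}] (a3) at (4.5,0){};
\node[s,label=right:{upper row}] (d3) at (4.5,-2){};
\node[s,label=right:{lower row}] (l3) at (4.5,-3){};
\foreach \i/\j in {0/1,1/2,2/3}{
 \draw[->] (a\i)--(a\j); \draw[->] (d\i)--(d\j); \draw[->] (l\i)--(l\j);}
\draw[->] (d0)--(l0); \draw[->] (d1)--(l1);
\node at (-0.45,0){$a_x$}; \node at (0.5,-1){$c_{x,e}$};
\node at (-0.45,-2){$d_x$}; \node at (-0.45,-3){$d'_x$};
\node[n,label=above:{$a_e$}] (ae) at (-2.5,0){};
\node[n,label=below:{$q_e$}] (q) at (-2.5,-1){};
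\node[n,label=left:{$c_{y,e}$}] (cy) at (-4.5,-1){};
\draw[->] (-3.4,0)--(ae); \draw[->] (ae)--(-1.6,0);
\draw[->] (ae)--(q); \draw[->] (q)--(c0); \draw[->] (q)--(cy);
\end{tikzpicture}
\caption{Part of the network for Theorem~\ref{thm:w1}. Black squares are sinks. Only one inner node of each track is drawn.}
\label{fig:network}
\end{figure}

``$\Rightarrow$'': Let $x_1,\dots,x_k$ be a clique with $x_i\in V_i$. For each $i$, follow the selecting row of $V_i$ from its source to $a_{x_i}$, then the track of $x_i$, and then the upper row, stopping just before the sink. For each clique edge $e$, follow its selecting row from the source to $a_e$, and step to $q_e$. These paths are disjoint. Let $M$ consist of their arcs, the couples of all nodes off the paths, and the edges of the guards.

No couple blocks $M$, because each man on a path is married along an arc. An arc can block only if it leaves a path node at which the path does not move to the earliest out-neighbor. There is one such non-matching arc at each $a_{x_i}$, one at each chosen $a_e$, and one at the end of each upper row, which makes $b$ in total. The only other candidates leave the chosen nodes $q_e$. They do not block, since the men at their heads are married along their tracks.

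``$\Leftarrow$'': Let $M$ be feasible with $\bp(M)\le b$. Each selecting row is forcing, so it has a blocking arc. Let this arc leave $a_{x_i}$ in the row of $V_i$, and $a_{e_{ij}}$ in the row of $E_{ij}$. The woman at its tail is married neither within her node nor along the row. Hence the path $P_i$ that follows the track of $x_i$ and then the upper row to its sink is forcing.

Let $D_i$ be the set of arcs on the tracks of $V_i$ and in or between its upper and lower rows. We have found a blocking arc in each selecting row and in each $D_i$, which uses up the budget. So each of these sets has exactly one blocking arc, and nothing else blocks.

\begin{claim}
\label{cl:noentry}
No arc $q_ec_{x,e}$ belongs to $M$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:noentry}]
Suppose otherwise, with $x\in V_i$. Then $c_{x,e}$ is open, so the path $Q$ from $c_{x,e}$ along the track and the upper row to the sink is forcing. We reach a contradiction by finding two arc-disjoint forcing paths in $D_i$.

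If $x=x_i$, take $Q$ and the part of $P_i$ up to $c_{x,e}$. The latter is forcing because $m(c_{x,e})$ covets the woman preceding him on the track.

If $x\ne x_i$, then $P_i$ and $Q$ first meet at a node $d_z$. One of them arrives along the track of $z$, and the other along a row arc $d_yd_z$. If the last arc of that track is not in $M$, stop the former path at $d_z$; it still satisfies (iii). Otherwise $d_yd_z\notin M$, and we divert the latter path from $d_y$ to $d'_y$ and along the lower row to its sink; it still satisfies (ii).
\renewcommand{\qedsymbol}{$\Diamond$}
\end{proof}

Now let $e=e_{ij}$, and let $x$ be its endpoint in $V_i$. The arc $a_eq_e$ is in $M$, as otherwise $w(a_e)$ would be single and this arc would block. By the claim, $w(q_e)$ is single. Since $q_ec_{x,e}$ does not block, the track arc entering $c_{x,e}$ is in $M$.

Whenever the track arc leaving a node $c_{x,f}$ is in $M$, so is the track arc entering it. Otherwise $m(c_{x,f})$ would be single by the claim, and his couple would block. Going backwards, we find that the first arc of the track of $x$ is in $M$. Then the row arc leaving $a_x$ blocks, so $x=x_i$. In the same way the other endpoint of $e_{ij}$ is $x_j$. Hence $x_1,\dots,x_k$ is a clique.
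\end{proof}

\section{SMC with Few Blocking Pairs or Few Distinguished Persons}
\label{sec:few}

We begin with the case of constant $b$.

\begin{observation}
\label{obs:b}
SMC can be solved in time $|I|^{b+O(1)}$.
\end{observation}
\begin{proof}
Guess a set $B$ of at most $b$ edges, and compute a stable matching of $I-B$. Only edges of $B$ can block it in $I$. If $B$ is the set of blocking pairs of a feasible matching $M$, then $M$ is stable in $I-B$. The computed matching then covers the same persons as $M$, so it is feasible.
\end{proof}

A constant number of distinguished persons is not enough for tractability, because sinks can be merged.

\begin{observation}
\label{obs:merge}
Suppose that no node of a network has arcs to two sinks. Replace the men of all sinks by one man, who takes their place in the women's lists, and replace all guards by one guard, who is last on his list. This does not change the optimum.
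\end{observation}
\begin{proof}
In both instances, a feasible matching marries the men in question to their guards, and they covet all their other neighbors. So the feasible matchings correspond one to one, and so do their blocking pairs.
\end{proof}

\begin{theorem}
\label{thm:onewoman}
SMC is $\NP$-hard, and $\Wone$-hard with parameter $b+\DM$, even if $\Ms=\emptyset$, $|\Ws|=1$, $\DW=3$ and $\Delta^\star=1$.
\end{theorem}
\begin{proof}
Apply Observation~\ref{obs:merge} to the network of Theorem~\ref{thm:w1}. The new man has a list of length $3k+\binom k2+1$.
\end{proof}

The problem does become easy if, in addition, the possible partners of distinguished persons have lists of constant length.

\begin{theorem}
\label{thm:const}
SMC can be solved in time $|I|^{\beta+O(1)}$, where $\beta=(\DM-1)|\Ws|+(\DW-1)|\Ms|$.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:b}, it suffices to show that the optimum is at most $\beta$. Take a feasible matching that minimizes the sum of the ranks that distinguished persons give to their partners. Keep its edges at distinguished persons, and match the remaining persons stably among themselves.

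Suppose that a blocking pair $xy$ contains no partner of a distinguished person. One of its members lies on a kept edge, and must therefore be distinguished. Marrying $x$ to $y$ preserves feasibility and lowers the sum, a contradiction. So every blocking pair contains the partner of a distinguished person, and there are at most $\beta$ such pairs.
\end{proof}

\section{SMC with Lists of Length Two on One Side}
\label{sec:two}

Throughout this section $\DW\le2$. We write $w^1$ for the first choice of a woman $w$, and $w^2$ for her second choice if she has one. A man who covets $w$ is not her partner, so blocking pairs come in two types.
\begin{itemize}
\item \emph{Type 1:} the edge $ww^1$ blocks if and only if $w^1$ covets $w$.
\item \emph{Type 2:} the edge $ww^2$ blocks if and only if $w^2$ covets $w$ and $w$ is single.
\end{itemize}
Let $\lambda_m(M)$ be the number of type~1 pairs of $M$ that contain the man $m$, and let $\lambda(M)=\sum_m\lambda_m(M)$. The key point is that $\lambda_m(M)$ depends only on the partner of $m$, and does not grow when this partner improves. To break ties we use the number $r(M)$ of edges whose man covets their woman.

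A \emph{completion} of a matching $F$ is a matching that contains $F$, covers $\Ms$, and subject to this minimizes first $\lambda$ and then $r$. It is not required to cover $\Ws$.

\begin{lemma}
\label{lem:completion}
If $F$ is contained in a feasible matching $M$, then a completion $N$ of $F$ can be computed in polynomial time. It satisfies $\lambda(N)\le\lambda(M)$, and every man who covets a single woman in $N$ is covered by $F$.
\end{lemma}
\begin{proof}
Let $n$ exceed the number of edges. The function $n\lambda+r$ has one term for each man, which depends only on his partner. Up to an additive constant it is thus a sum of edge weights, and $N$ is found by a minimum-weight matching computation. As $M$ is a candidate, $\lambda(N)\le\lambda(M)$. If a man not covered by $F$ coveted a single woman, marrying him to her would lower $r$ without raising $\lambda$.
\end{proof}

\subsection{Distinguished persons on one side}

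If only men are distinguished, Lemma~\ref{lem:completion} already solves the problem.

\begin{theorem}
\label{thm:poly}
SMC with $\DW\le2$ and $\Ws=\emptyset$ is solvable in polynomial time.
\end{theorem}
\begin{proof}
A completion of the empty matching is feasible, has the least possible number of type~1 pairs, and has no type~2 pair.
\end{proof}

If only women are distinguished, the problem is hard.

\begin{theorem}
\label{thm:np1}
SMC is $\NP$-hard even if $\Ms=\emptyset$, $\DW=2$ and $\DM=3$.
\end{theorem}
\begin{proof}
Let $G=(V,E)$ be a graph without isolated vertices. We build a network without sources. Each vertex $x$ has a row over its incident edges, with nodes $c_{x,e}$. Each $c_{x,e}$ receives an arc from a new node $q_{x,e}$, and the nodes $q_{x,e}$ precede all rows. For each edge $e=\{x,y\}$, we add a distinguished woman $s_e$ who accepts $m(q_{x,e})$ and $m(q_{y,e})$, in either order, and is last on their lists. The lists have the required lengths. We show that the optimum is $|E|$ plus the minimum size of a vertex cover.

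Consider a feasible matching. If $s_e$ is married to $m(q_{x,e})$, we say that $e$ \emph{points to} $x$; then the couple of $q_{x,e}$ blocks. This gives $|E|$ blocking pairs. The vertices pointed to form a vertex cover. If $e$ points to $x$, the path from $q_{x,e}$ to the sink of the row of $x$ is forcing. So each vertex of the cover contributes a further blocking pair by Lemma~\ref{lem:path}.

Conversely, let $C$ be a vertex cover. Marry the guards, and marry each $s_e$ so that $e$ points into $C$. Then let the remaining women, in node order, each take her best man who is still single, if there is one. Since the men rank women by node order, every blocking pair contains a person married in the first stage. The neighbor of $s_e$ who is not married to $s_e$ gets a first choice. So apart from the $|E|$ pairs above, only arcs into sinks can block. If no edge points to $x$, all couples in the row of $x$ are in the matching, and the last arc of this row does not block. Hence there are at most $|E|+|C|$ blocking pairs.
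\end{proof}

\subsection{Distinguished persons on both sides}

We first dispose of the case where all lists are short.

\begin{observation}
\label{obs:22}
SMC with $\DW\le2$ and $\DM\le2$ is solvable in polynomial time.
\end{observation}
\begin{proof}
Each component is a path or a cycle. The matching and covering conditions involve at most two consecutive edges, and whether an edge blocks is decided by at most three. So dynamic programming along the component suffices. It remembers which of the last two edges are in the matching, and on a cycle also which of the first two.
\end{proof}

With longer lists for men, one distinguished woman already makes the problem hard.

\begin{theorem}
\label{thm:np2}
SMC is $\NP$-hard even if $\DW=2$ and $|\Ws|=1$.
\end{theorem}
\begin{proof}
In the network of Theorem~\ref{thm:np1}, declare all nodes $q_{x,e}$ to be sources. For $e=\{x,y\}$, let $s_e$ now be a distinguished \emph{man}, who is last on the lists of $w(q_{x,e})$ and $w(q_{y,e})$. If he is married to $w(q_{y,e})$, we say that $e$ points to the other endpoint $x$. In that case the arc $q_{y,e}c_{y,e}$ blocks, since its ends are each other's first choice.

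With these $|E|$ arcs in place of the $|E|$ couples, both directions go as before. If $e$ points to $x$, the path from $q_{x,e}$ to the sink is forcing and avoids these arcs. In the matching built from a cover, the neighbor of $s_e$ who is not married to him gets her first choice. If no edge points to $x$, every $w(q_{x,e})$ is married to $s_e$, so the row of $x$ keeps its couples. Finally, the guards are now the only distinguished women, and we merge them as in Observation~\ref{obs:merge}.
\end{proof}

It remains to give the three fixed-parameter algorithms. They share one exchange argument. An \emph{envy chain} of a matching $M$ is a sequence $w_0,\dots,w_j$ of distinct women, $j\ge1$, in which $w_j$ is single and each earlier $w_i$ has a partner who covets $w_{i+1}$. To \emph{shift} the chain is to marry each $M(w_i)$ to $w_{i+1}$, leaving $w_0$ single.

\begin{lemma}
\label{lem:shift}
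Shifting an envy chain lowers $r$ and does not raise $\bp$.
\end{lemma}
\begin{proof}
Every man involved improves, and the blocking pair formed by $w_j$ and $M(w_{j-1})$ disappears. A new blocking pair must contain somebody who got worse off, hence some $w_i$ with $i<j$. It does not contain her old partner, who has improved, or her new partner. For $i\ge1$ she has no other neighbor, and $w_0$ has at most one. So at most one new blocking pair arises.
\end{proof}

For the first two algorithms, let $M$ be an optimal matching with minimum $r(M)$. Applying Lemma~\ref{lem:shift} to the suffixes of a chain gives:
\begin{equation}
\label{eq:chain}
\text{in every envy chain of $M$, all women but the last are distinguished.}\tag{$\dagger$}
\end{equation}

\begin{theorem}
\label{thm:fptdelta}
SMC with $\DW\le2$ can be solved in time $2^{\DM|\Ws|}\cdot|I|^{O(1)}$.
\end{theorem}
\begin{proof}
Guess the set $F_0$ of edges of $M$ at distinguished women. Let $P$ be the set of women $w$ such that $w^2$ is covered by $F_0$ and covets $w$. Then $|P|\le(\DM-1)|\Ws|$. Guess which women of $P$ are married in $M$, necessarily to their first choices, and let $F$ consist of their edges and $F_0$.

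As long as there is a woman $w$ not covered by $F$ such that $w^2$ is covered by $F\setminus F_0$ and covets her, add $ww^1$ to $F$. This preserves $F\subseteq M$. Indeed, the partner of $w^2$ is not distinguished, so by~\eqref{eq:chain} the woman $w$ is married in $M$, and her partner is not $w^2$.

A completion $N$ of the final $F$ is feasible and has $\lambda(N)\le\lambda(M)$. Let $ww^2$ be a type~2 pair of $N$. By Lemma~\ref{lem:completion}, $w^2$ is covered by $F$. Since the process has stopped, he is covered by $F_0$. So $w\in P$, and as $F$ does not cover her, she is single in $M$. Thus $ww^2$ is also a type~2 pair of $M$, and $N$ is optimal.
\end{proof}

For parameter $b$ we build $F$ one edge at a time, using the completion to find the next edge.

\begin{lemma}
\label{lem:four}
Let $N$ be a completion of some $F\subseteq M$, and let $w_0$ be a woman who is single in $N$ but married in $M$. Given $N$ and $w_0$, one can list in polynomial time at most four edges, one of which lies in $M\setminus F$ and has its man in a blocking pair of $M$.
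\end{lemma}
\begin{proof}
Let $w_0,m_1,w_1,m_2,\dots$ be the path of $M\triangle N$ starting at $w_0$, so that $m_i=M(w_{i-1})$ and $w_i=N(m_i)$. It contains no person covered by $F$. Let $j$ be the first index such that $\lambda_{m_j}(M)>0$ or $m_j$ is the last man on the path.

We show by induction that, for $i\le j$, the man $m_i$ does not covet $w_{i-1}$ in $N$. Equivalently, $w_i$ exists and $m_i$ covets her in $M$. For $i=1$ this is Lemma~\ref{lem:completion}. Let $i>1$. As $m_{i-1}$ covets $w_{i-1}$ in $M$ and $\lambda_{m_{i-1}}(M)=0$, he is her second choice, and so $m_i$ is her first. Suppose that $m_i$ covets her in $N$, and change $N$ by giving $m_1,\dots,m_i$ their partners in $M$. The result is a matching that contains $F$ and covers $\Ms$. The terms of $m_1,\dots,m_{i-1}$ in $\lambda$ become $0$, and the term of $m_i$ drops. This contradicts the choice of $N$.

There are now two cases. Either $\lambda_{m_j}(M)>0$, or the path ends at $w_j$, who is then single in $M$. In the second case $m_jw_j$ blocks $M$ and $w_0,\dots,w_j$ is an envy chain of $M$, so by~\eqref{eq:chain} $w_j$ is the first undistinguished woman on the path. In both cases $w_{j-1}m_j$ is an edge as required.

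There are at most two choices for $m_1$. Given $m_1$, the path can be traced without knowing $M$, because $w_i=N(m_i)$ and $m_{i+1}$ is the other neighbor of $w_i$. The index $j$ is either the first at which $m_j$, if married to $w_{j-1}$, is in a type~1 pair, or the first at which $w_j$ is undistinguished. This gives at most four candidates.
\end{proof}

\begin{theorem}
\label{thm:fptb}
SMC with $\DW\le2$ can be solved in time $25^b\cdot|I|^{O(1)}$.
\end{theorem}
\begin{proof}
We explore a search tree of depth $2b$ whose nodes are pairs $(F,U)$ of an edge set and a set of women, starting from $(\emptyset,\emptyset)$. At $(F,U)$, compute a completion $N$ of $F$, and accept if $N$ is feasible and $\bp(N)\le b$. Otherwise pick a woman $w_0\notin U$ who is single in $N$ and is either distinguished or in a type~2 pair of $N$. Branch in at most five ways: add $w_0$ to $U$, or add to $F$ one of the edges listed by the procedure of Lemma~\ref{lem:four}.

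Suppose that $\bp(M)\le b$. Call $(F,U)$ \emph{correct} if $F\subseteq M$, each man covered by $F$ is in a blocking pair of $M$, and each woman of $U$ is in a type~2 pair of $M$. The initial node is correct, and correct nodes satisfy $|F|+|U|\le2b$. So it suffices to show that a correct node that does not accept has a correct child with larger $|F|+|U|$.

The woman $w_0$ exists. Otherwise $N$ would be feasible, as $U$ contains no distinguished woman, and we would have $\bp(N)\le\lambda(M)+|U|\le\bp(M)$. If $w_0$ is married in $M$, Lemma~\ref{lem:four} provides the child. If she is single in $M$, she is not distinguished, so she is in a type~2 pair of $N$. By Lemma~\ref{lem:completion} the man of this pair is covered by $F$, so he has the same partner in $M$. The pair is therefore a type~2 pair of $M$, and $(F,U\cup\{w_0\})$ is correct.
\end{proof}

For the last parameterization the optimum may be large, so we compare with a stable matching instead.

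\begin{theorem}
\label{thm:fptk}
SMC with $\DW\le2$ can be solved in time $(3k)^k\cdot|I|^{O(1)}$, where $k=|\Ws|+|\Ms|$.
\end{theorem}
\begin{proof}
\textbf{Step 1: Fixing the distinguished women.}
Consider an optimal matching. For each distinguished woman $w$ with two edges, guess the edge $wm$ that it does not use, and delete this edge. If $m=w^1$, also guess whether $wm$ blocks the optimal matching. If it does not, then $m$ has a partner better than $w$; we make him distinguished and delete all edges that he ranks below $wm$.

There are three options for each woman. With the right guesses, the optimal matching stays feasible. Among the deleted edges, those guessed to be blocking all block it, and the others block no feasible matching of the new instance. Hence every optimal matching of the new instance is optimal in the old one. From now on all notation refers to the new instance. It has at most $k$ distinguished men, and each distinguished woman has exactly one edge.

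Call the men on these edges \emph{fixed}, and all other men \emph{free}. Let $S$ consist of these edges and a stable matching of the remaining persons. No free man is in a blocking pair of $S$. A \emph{root} is a distinguished man who is single in $S$, and a \emph{spare} woman is one who is single in $S$.

A \emph{root path} is an $S$-alternating path that starts at a root and ends either at a spare woman or, with an edge of $S$, at an undistinguished man. All its men are free. Read backwards from any of its men, a root path is determined: a man is preceded by his partner in $S$, and she is preceded by her other neighbor. So a root path is determined by its last edge, and two root paths with different roots can share only a spare woman at which both end.

If $\mathcal Q$ is a set of disjoint root paths, then $S\triangle\mathcal Q$ is a matching in which only spare women can be single. It is feasible if $\mathcal Q$ has a path for every root. A free man off these paths has $\lambda_m=0$ and covets no spare woman, as in $S$. Therefore
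\begin{equation}
\label{eq:off}
\text{the man of every blocking pair of $S\triangle\mathcal Q$ is fixed or lies on a path of $\mathcal Q$.}\tag{$\ddagger$}
\end{equation}

\begin{claim}
\label{cl:form}
Some optimal matching has the form $S\triangle\mathcal Q$ and has no type~2 pair with a free man.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:form}]
Choose an optimal $M$ that maximizes $|M\cap S|$ and, subject to this, minimizes $r(M)$. All men in $M\triangle S$ are free. Each path component of $M\triangle S$ contains an edge of $S$ that blocks $M$. To see this, let every person on it pick his or her favorite incident edge of the path. Some edge is picked twice. It blocks the one of $M$ and $S$ that does not contain it, and it cannot block $S$.

The components containing roots form a set $\mathcal Q$ of root paths, and $M'=S\triangle\mathcal Q$ is feasible. By~\eqref{eq:off}, the man of a blocking pair of $M'$ is matched in the same way in $M$. So the pair also blocks $M$, unless it has type~2 and its woman is a spare woman at the end of a component outside $\mathcal Q$. By parity, a path component contains at most one spare woman. It thus accounts for at most one such pair, while it contains an edge of $M'$ that blocks $M$. Hence $\bp(M')\le\bp(M)$. Every component contains an edge of $S$, so the maximality of $|M\cap S|$ gives $M=M'$.

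Suppose that a free man $m$ is in a type~2 pair of $M$ with a woman $u$. She is spare, so $m$ is not covered by $M\cap S$. If he is single, adding $mu$ lowers $\bp$. Otherwise we shift the envy chain $M(m),u$. This preserves feasibility and $M\cap S$, and lowers $r$ without raising $\bp$. Both cases contradict the choice of $M$.
\renewcommand{\qedsymbol}{$\Diamond$}
\end{proof}

\noindent\textbf{Step 2: Grouping root paths into bundles.}
A root path $Q$ \emph{demands} a spare woman $u$ if $u^2$ lies on $Q$ and covets $u$ in $S\triangle Q$. A set $\mathcal Q$ of disjoint root paths is \emph{closed} if, for each woman $u$ demanded by one of its paths, it contains a path with last edge $u^1u$. By~\eqref{eq:off}, this says exactly that $S\triangle\mathcal Q$ has no type~2 pair with a free man.

Let $\mu$ count the other blocking pairs: those of type~1, and those of type~2 with a fixed man. Whether such a pair blocks depends on the partner of just one person, namely its man in the first case and its woman in the second. So if each root path $Q$ gets the weight $\mu(S\triangle Q)-\mu(S)$, then for closed $\mathcal Q$ the number $\bp(S\triangle\mathcal Q)$ is $\mu(S)$ plus the total weight of $\mathcal Q$. By Claim~\ref{cl:form}, it remains to find a closed set of minimum weight that has a path for every root.

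The \emph{bundle generated by} a root path is the smallest closed set containing it, if there is one. It is computed by following demands, since a root path is determined by its last edge. Thus all bundles can be listed in polynomial time. A union of vertex-disjoint bundles is closed.

Conversely, every closed set splits into bundles. Draw an arc from each of its paths to the paths ending at the women it demands. All in-degrees are at most one, since a man $u^2$ lies on at most one path. Each weakly connected component is therefore the set of paths reachable from one of its members, which is a bundle.

\medskip
\noindent\textbf{Step 3: Choosing the bundles.}
Suppose that two bundles with disjoint sets of roots intersect. They share no man, and each has a path ending at the same spare woman $u$. So one contains $u^1$ and the other contains $u^2$. Neither of them demands $u$, because it would then contain both men. Hence the two paths are the generators. In other words, bundles with disjoint sets of roots are vertex-disjoint if and only if their generators end at different persons.

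Guess the partition of the roots induced by the bundles of an optimal closed set; there are at most $k^k$ possibilities. Form a bipartite graph between the blocks of the partition and the persons. Join a block $R$ to a person $x$ if some root path ending at $x$ generates a bundle with root set $R$, and give this edge the least weight of such a bundle. A minimum-weight matching that covers all blocks yields the required closed set.
\end{proof}

\section{Discussion}
\label{sec:discussion}

All rows of Table~\ref{tab:results} are now established. We finish by checking that they cover every restriction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second part is Theorem~\ref{thm:w1}. For the first, fix a restriction. If $b$ is a constant, the restriction is in $\PP$ by Observation~\ref{obs:b}. So let $b$ be a parameter or unbounded.

\emph{Case 1: both sides may have lists of length three.} If $(\DM-1)|\Ws|+(\DW-1)|\Ms|$ is bounded by a constant, Theorem~\ref{thm:const} gives a polynomial algorithm. Otherwise, by symmetry, the first term is not so bounded. Then either $|\Ws|$ is not a constant and Theorem~\ref{thm:w1} applies, or $|\Ws|$ is a positive constant, $\DM$ is not a constant, and Theorem~\ref{thm:onewoman} applies. In both reductions all five quantities are bounded by functions of the clique size. So the restriction is $\NP$-hard, and it is $\Wone$-hard whichever quantities are its parameters.

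\emph{Case 2: one side has lists of length at most two}, say $\DW\le2$. The restriction is in $\PP$ if $|\Ws|=0$ (Theorem~\ref{thm:poly}), if $\DM\le2$ (Observation~\ref{obs:22}), or if $|\Ws|$ and one of $\DM,|\Ms|$ are constants (Theorems~\ref{thm:fptdelta} and~\ref{thm:fptk}).

Otherwise it allows $\DM=3$ and $|\Ws|=1$, and either $|\Ws|$ is not a constant or neither of $\DM,|\Ms|$ is. It is then $\NP$-hard by Theorem~\ref{thm:np1} or~\ref{thm:np2}, respectively. It is fixed-parameter tractable if $b$ is a parameter (Theorem~\ref{thm:fptb}), or if $|\Ws|$ and one of $\DM,|\Ms|$ are each a constant or a parameter (Theorems~\ref{thm:fptdelta} and~\ref{thm:fptk}).

In the remaining situation $b$ is unbounded, and so is either $|\Ws|$ or each of $\DM,|\Ms|$. Now Theorem~\ref{thm:np1} or~\ref{thm:np2} gives $\NP$-hardness for constant values of all parameters. A polynomial reduction from \textsc{Multicolored Clique} to these instances is also a parameterized reduction, so the restriction is $\Wone$-hard.
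\end{proof}

Mnich and Schlotter~\cite{MS20} ask whether their algorithms extend to hospitals with larger quotas or to lists with ties. We have not addressed these questions. Lemmas~\ref{lem:completion} and~\ref{lem:shift} would be the natural statements to generalize first.

\end{document}
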